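\documentclass{amsart}
\usepackage{amssymb,amsmath,amsthm}

\def\R{\mathbb{R}}
\def\Q{\mathbb{Q}}
\def\Z{\mathbb{Z}}
\def\FF{\mathcal{F}}

\theoremstyle{definition}
\newtheorem{defn}{Definition}[section]
\newtheorem{notn}[defn]{Notation}
\newtheorem{alg}[defn]{Algorithm}
\theoremstyle{plain}
\newtheorem{lem}[defn]{Lemma}
\newtheorem{prop}[defn]{Proposition}
\newtheorem{cor}[defn]{Corollary}
\newtheorem*{mainthm}{Theorem 1}
\newtheorem*{maincor}{Corollary 2}

\begin{document}

\title[Sparse interpolation from arbitrary points]{Sparse interpolation from a quasi-linear number of arbitrary points}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We show that a rational polynomial with at most $t$ terms can be recovered deterministically from its values at any $O(t\log^5t)$ distinct non-zero rational points. The running time is polynomial in the size of the data and in the degree; for integer polynomials and integer points it is polynomial in the size of the data alone. Since $2t$ points are necessary, this answers a question of Ben-Or and Tiwari up to a polylogarithmic factor in the number of points.
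\end{abstract}
\maketitle

\section*{Introduction}

Call a polynomial with at most $t$ non-zero terms a \emph{$t$-nomial}. By Descartes' rule of signs, real $t$-nomials are determined by their values at any $2t$ positive points, whatever their degree, and $2t-1$ points do not suffice. When the points form a geometric progression, the algorithm of Ben-Or and Tiwari \cite{BeTi}, a form of Prony's method, finds the polynomial efficiently. They asked for an algorithm that works from \emph{arbitrary} positive points, as Lagrange's formula does for dense polynomials.

Values at arbitrary points need not satisfy a short linear recurrence, so Prony's method does not apply. Borodin and Tiwari \cite{BoTi} proved that the existence of a sparse interpolant at positive rational points is decidable. Avenda\~no, Krick and Pacetti \cite{AKP} approached the question by a Newton--Hensel lifting of coefficients and exponents. Their algorithm needs a prime $p$ at which the polynomial reduces well, and points that form a geometric progression modulo $p^2$; they left the general case open. Roche's survey \cite{Roche} observes that all efficient methods choose their own evaluation points, and this remains true of the quasi-linear algorithm of \cite{GGPR}. Non-negative coefficients can be found by linear programming \cite{dCG}, and there are approximate numerical methods for irregular samples \cite{KePl}. For coefficients of both signs we know of no published polynomial-time algorithm that uses a number of arbitrary points depending only on $t$.

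We give such an algorithm, with a number of points that is optimal up to a polylogarithmic factor.

\begin{mainthm}
There are an absolute constant $c_0$ and a deterministic algorithm with the following property. Its input consists of an integer $t\ge2$, distinct non-zero rational numbers $x_1,\dots,x_M$ with
$$M\ \ge\ c_0\,t\log^5 t,$$
and the values $y_i=f(x_i)$ of an unknown $t$-nomial $f\in\Q[x]$. It returns $f$ in time polynomial in the bit length of the input and in $\deg f$.
\end{mainthm}

Nothing is assumed about the spacing of the points or of the exponents, or about the signs and sizes of the coefficients. No degree bound is required. In the setting of \cite{AKP} the degree also disappears from the running time.

\begin{maincor}
Given $t\ge2$, distinct non-zero integers $x_1,\dots,x_M$ with $M\ge c_0\,t\log^5t$, and integers $y_1,\dots,y_M$, one can decide whether some $t$-nomial $f\in\Z[x]$ satisfies $f(x_i)=y_i$ for all $i$, and find it, in deterministic time polynomial in the bit length of the input.
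\end{maincor}

The proof works on the line of exponents. If $f=\sum a_\alpha x^\alpha$ and $u(z)=\sum c_ix_i^z$, then $\sum a_\alpha u(\alpha)=\sum c_iy_i$ is known. We may prescribe all the real zeros of $u$. Moving many zeros out of a region amplifies the terms of $f$ whose exponents lie there. A correlation inequality for generalized Vandermonde determinants controls the effect of each move, uniformly in the points $x_i$. This leads to a search that ends near an exponent, unless it meets a region where the exponents are too crowded. In both cases we increase the weight of the regions visited, and after polynomially many rounds all exponents stand out.

Several ideas come from elsewhere. The reweighting is that of Clarkson \cite{Clarkson}. Our tilings combine Whitney decompositions with the annular cells of balanced box decompositions \cite{AMNSW}. Locating clusters of frequencies with filters, under the control of Tur\'an-type inequalities, is familiar from sparse Fourier interpolation \cite{CKPS,Zhang}, where the algorithm chooses the samples. The integral formula in Section 1 is classical (compare \cite{Bar}), and we claim no novelty for Proposition \ref{kernel}, which follows from it and from the FKG inequality.

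Section 1 studies the moves of zeros and Section 2 constructs the tilings. Section 3 contains the search. Theorem 1 and Corollary 2 are proved in Section 4.

\section{Exchanging nodes}

In this section $0<x_1<\dots<x_m$ are real numbers and $\lambda_i:=\ln x_i$.

\begin{defn}
Let
$$G(z_1,\dots,z_m):=\det\big(x_i^{z_j}\big)\Big/\prod_{i<j}(z_j-z_i),$$
extended to an entire symmetric function. A \emph{configuration} is a multiset $u$ of $m-1$ real numbers, its \emph{nodes}. We attach to it the function
$$u(z):=G(u,z)\prod_{\tau\in u}(z-\tau).$$
Expanding the determinant along its last column gives $u(z)=\sum_ic_i(u)x_i^z$. For $f=\sum a_\alpha x^\alpha$ and $X\subset\R$ we put
$$f_X[u]:=\sum_{\alpha\in X}a_\alpha u(\alpha),\qquad f[u]:=f_\R[u]=\sum_ic_i(u)f(x_i).$$
\end{defn}

Thus $f[u]$ is determined by the data, and an exponent that is a node of $u$ contributes nothing to it. Below, $A$ is a multiset of $m-2$ real numbers and $A+p$ is the configuration obtained by adding $p$.

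\begin{prop}\label{kernel}
The function $G$ is positive on $\R^m$, and for $z\ne w$
$$-\frac1{(z-w)^2}\ \le\ \partial_z\partial_w\ln G(A,z,w)\ \le\ 0 .$$
\end{prop}

\begin{proof}
Divide the $i$-th row of the determinant by $x_i^{z_m}$, subtract consecutive rows and write the differences as integrals. By induction on $m$,
\begin{equation}\label{GT}
G(z_1,\dots,z_m)=\int\exp\Big(\sum_{k=1}^mz_k\big(|\nu^k|-|\nu^{k-1}|\big)\Big)\,d\nu^1\cdots d\nu^{m-1}.
\end{equation}
Here $\nu^k\in\R^k$, $|\nu^k|$ is the sum of its coordinates, $|\nu^0|=0$, $\nu^m=\lambda$, and the domain is given by $\nu^{k+1}_i\le\nu^k_i\le\nu^{k+1}_{i+1}$. Hence $G>0$.

The FKG inequality \cite{FKG}, in its continuous form \cite{KaRi}, says that increasing functions are non-negatively correlated under any probability density $\phi$ with $\phi(\nu\vee\nu')\phi(\nu\wedge\nu')\ge\phi(\nu)\phi(\nu')$. The normalized integrand of (\ref{GT}) is such a density, because it is log-linear on a domain closed under coordinatewise maxima and minima. Therefore
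$$\partial_{z_1}\partial_{z_m}\ln G=-\mathrm{Cov}\big(|\nu^1|,|\nu^{m-1}|\big)\le0 .$$
By symmetry this is the upper bound.

For the lower bound we may assume, by continuity, that the entries of $A$ are distinct. The determinant is an alternating form in its last two columns modulo the other $m-2$. So there are analytic functions $\varphi,\psi$ with
\begin{equation}\label{F}
F(z,w):=(w-z)\,G(A,z,w)=\varphi(z)\psi(w)-\psi(z)\varphi(w).
\end{equation}
The Wronskian $\varphi\psi'-\varphi'\psi$ equals $G(A,z,z)$, whence
$$FF_{zw}-F_zF_w=G(A,z,z)\,G(A,w,w)>0.$$
Thus $\partial_z\partial_w\ln|F|>0$, and we subtract $\partial_z\partial_w\ln|w-z|=(w-z)^{-2}$.
\end{proof}

We write $[p,q]$ for the segment with ends $p$ and $q$, in either order. Integrating the proposition over $[p,q]\times[\alpha,\beta]$ gives the following.

\begin{cor}\label{chi}
Let
$$\chi(p,q;\alpha,\beta):=\frac{G(A,p,\alpha)\,G(A,q,\beta)}{G(A,q,\alpha)\,G(A,p,\beta)}.$$
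If $(q-p)(\beta-\alpha)\ge0$, then $\chi\le1$. Otherwise, if $[p,q]$ and $[\alpha,\beta]$ are at distance $d>0$, then
$$\chi\le\frac{|q-\alpha|\,|p-\beta|}{|p-\alpha|\,|q-\beta|}\le1+\frac{|\alpha-\beta|}{d}.$$
\end{cor}

\begin{defn}
A \emph{probe} is a pair $\pi=(\beta,\rho)$ with $\beta\in\R$ and $\rho>0$. It measures a configuration by
$$\|u\|_\pi:=G(u,\beta)\prod_{\tau\in u}(|\beta-\tau|+\rho).$$
A \emph{move} $p\to q$ replaces $A+p$ by $A+q$. Its effect on the product is the factor $e_q:=(|\beta-q|+\rho)/(|\beta-p|+\rho)$.
\end{defn}

If $\pi'=(\beta',\rho')$ is a second probe, with corresponding factor $e'_q$, then the move multiplies $\|\cdot\|_{\pi'}/\|\cdot\|_\pi$ by
\begin{equation}\label{move}
\chi(p,q;\beta,\beta')\,e'_q/e_q .
\end{equation}

For $q\ne\alpha$, the Pl\"ucker relation for (\ref{F}) gives the identity of functions
$$(A+p)(z)=\frac{F(p,\alpha)}{F(q,\alpha)}\,(A+q)(z)+\frac{F(p,q)}{F(\alpha,q)}\,(A+\alpha)(z).$$
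We call it the \emph{exchange} of $p$ against $q$ and $\alpha$. The \emph{weight} $W_q$ of the first branch at the probe $\pi$ is the absolute value of its coefficient times $\|A+q\|_\pi/\|A+p\|_\pi$. The weight $W_\alpha$ is defined in the same way. Repeated exchanges expand $u(z)=\sum c_vv(z)$ over the leaves $v$ of a binary tree, and $|c_v|\,\|v\|_\pi/\|u\|_\pi$ is the product of the weights along the branch ending at $v$.

Since $W_q=e_q\,\chi(p,q;\alpha,\beta)\,|p-\alpha|/|q-\alpha|$, Corollary \ref{chi} gives
\begin{align}
W_q&\le e_q\,\frac{|p-\alpha|}{|q-\alpha|}&&\text{if }(q-p)(\beta-\alpha)\ge0,\label{w1}\\
W_q&\le e_q\,\frac{|p-\beta|}{|q-\beta|}&&\text{if }(q-p)(\beta-\alpha)<0\text{ and }[p,q]\cap[\alpha,\beta]=\emptyset.\label{w2}
\end{align}
The same holds with $q$ and $\alpha$ interchanged.

\begin{lem}\label{weights}
Both weights of an exchange are at most
\begin{enumerate}
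\item[(a)] $1+\min(|p-\alpha|,|p-q|)/(|\beta-p|+\rho)$, if $p$ lies between $\alpha$ and $q$;
\item[(b)] $2(1+\rho/d)$, if $[p,q]$ and $[\alpha,\beta]$ are at distance at least $d>0$ and one of them has length at most $\rho$;
\item[(c)] $1+\rho/|\beta-\alpha|$, if $p<\alpha<\beta<q$ or $p>\alpha>\beta>q$.
\end{enumerate}
\end{lem}

\begin{proof}
(a) Say $\alpha<p<q$. If $\beta\ge\alpha$, use (\ref{w1}) and $e_q\le1+(q-p)/(|\beta-p|+\rho)$. If $\beta<\alpha$, then (\ref{w2}) gives $W_q\le1$. The bound for $W_\alpha$ is symmetric.

(b) Say $\alpha,\beta<p,q$. The right side of (\ref{w2}) is at most $1+\rho/d$. That of (\ref{w1}) is at most $2(1+\rho/d)$ if $|p-q|\le\rho$, and at most $1+2\rho/d$ if $|\alpha-\beta|\le\rho$. Moreover (\ref{w1}) gives
$$W_\alpha\le\frac{(|\beta-\alpha|+\rho)\,|p-q|}{(p-\beta+\rho)(q-\alpha)}.$$
One factor of the numerator is at most $2\rho$, and the other is at most the sum of the two factors of the denominator.

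(c) Apply (\ref{w1}) to $W_q$ and (\ref{w2}) to $W_\alpha$.
\end{proof}

\section{Tilings of the line of exponents}

Here we attach a nested sequence of tilings to a probability vector $\mu$ on $\{0,\dots,D\}$, where $D\ge1$. The number of tiles will not depend on $D$.

\begin{notn}
Logarithms are in base $2$. The letter $C$ denotes absolute constants. We fix a large constant $L$, and then a constant $b$ that is large in terms of $L$. The constants $C$ depend on neither, and $O_L(\cdot)$ does not depend on $b$. Put $B:=\lceil b\log t\rceil$ and let $S$ be the least integer with $B^S\ge bt\log t$, so that $S\le3\log t$. For the \emph{levels} $s=1,\dots,S$ put
$$n_s:=B^{s-1}\Big\lceil\frac{bt\log t}{B^{S-1}}\Big\rceil,\qquad k_s:=B^{S+1-s},\qquad K_s:=Bk_s .$$
Then $n:=n_S$ lies between $bt\log t$ and $2bt\log t$. Finally $H:=n^7$ and $H_s:=L^{3s}H\le n^9$.
\end{notn}

An integer $j$ is \emph{heavy} if $\mu(j)\ge1/n$, and \emph{light} otherwise. The \emph{mass} of a set is the $\mu$-measure of its light integers. Let $Q(N)$ consist of $0$, $D$, and the integers at which the cumulative mass reaches or passes a new multiple of $1/N$. It has at most $N+2$ points, and an interval that avoids it has mass at most $1/N$. Put $Q_s:=Q(n_s)$ and $Q_*:=Q(n^4)$, so that $Q_1\subset\dots\subset Q_S\subset Q_*$.

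Let $R_s(z)$ be the distance from $z$ to the second nearest point of $Q_s$. This function is $1$-Lipschitz, and $1/2\le R_{s+1}\le R_s$.

\begin{defn}
Fix $\theta\in\R$. A \emph{cell} of level $s$ is a maximal interval of the form $J=\theta+2^j[i,i+1]$, with $i,j\in\Z$, such that $L|J|\le\min_JR_s$. We only consider cells that meet $[-D,2D]$. By maximality,
$$R_s(z)/(3L)\le|J|\le R_s(z)/L\qquad(z\in J).$$

A \emph{cluster} is a proper subset of $Q_s$ made of at least two consecutive points. Let $c$ be its least point, $a$ its diameter and $\Delta$ its distance to the rest of $Q_s$. If $\Delta\ge8H_s^2a$, put $r:=H_sa$ and $r':=\Delta/H_s$. The union of the cells contained in $\{r\le|z-c|\le r'\}$ is then called a \emph{ring}, and $\{4a\le|z-c|\le\Delta/4\}$ is its \emph{zone}.

A \emph{tile} is a ring or a \emph{plain} cell, that is, a cell contained in no ring. The connected components of the tiles are \emph{arcs}, and their ends are \emph{cuts}. The \emph{window} of a cut $y$ of level $s$ is the interval with center $y$ and radius $g_y:=R_s(y)/H$.

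For a plain cell $P$ put $R_P:=\min_PR_s$ and $U(P):=\{z:\mathrm{dist}(z,P)\le R_P/2\}$. For a ring put $U(P):=\{r/L^2\le|z-c|\le L^2r'\}$. Two tiles $P,P'$ of the same level are \emph{near} if $U(P)$ meets $P'$ or $U(P')$ meets $P$. Finally $\Omega(P)$ is the set of points within distance $R_s(z)/10$ of a point $z$ of a tile near $P$.
\end{defn}

On the zone of a ring, $R_s(z)$ differs from $|z-c|$ by at most $a$. So a ring has two arcs. Their \emph{inner} ends are at a distance between $r$ and $2r$ from $c$, and their \emph{outer} ends at a distance between $r'/2$ and $r'$. The clusters of two distinct rings are nested or disjoint, since $\Delta>a$ for both. It follows that
\begin{equation}\label{zones}
\text{the zone of any other ring lies in }\{|z-c|\le2a\}\text{ or in }\{|z-c|>\Delta/4\}.
\end{equation}

\begin{prop}\label{tiles}
In time polynomial in $D$, $t$ and the bit length of $\mu$, one can find $\theta\in\Q$ such that the following holds at all levels.
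\begin{enumerate}
\item There are $O_L(n_s\log n)$ tiles of level $s$. Each has mass at most $3/n_s$ and is near $O_L(1)$ tiles.
\item No window meets $Q_*$, and the union of all windows has mass at most $1/n$.
\item Each tile $P$ of level $s+1$ lies in a tile of level $s$. If $P$ is a ring, so does $U(P)$.
\item If a ring with parameters $c,r,r'$ is not near the tile $P$, then $\Omega(P)$ lies in $\{|z-c|\le r/4\}$ or in $\{|z-c|\ge4r'\}$.
\end{enumerate}
\end{prop}

\begin{proof}
(1) Let $z\in[-D,2D]$ lie in a plain cell. Let $q$ be a nearest point of $Q_s$ and $d:=|z-q|$. Consider the maximal run of consecutive points of $Q_s$ that contains $q$ and has all its gaps at most $d$.

If the run is $\{q\}$, let $g$ be the smaller gap next to $q$. Then $d<g$ and $g/2\le R_s(z)\le2g$, which accounts for $O_L(1)$ cells for each $q$.

Otherwise $d\le R_s(z)\le2d$, and $q$ is an end of the run. Any two such runs are nested or disjoint, so there are $O(n_s)$ of them. For a given run we have $a/(n+1)\le d\le\Delta$, or $a/(n+1)\le d\le a$ if the run is all of $Q_s$. If the run defines a ring, then $d\notin[4r,r'/4]$; if it is a cluster that does not, then $\Delta<8H_s^2a$. So $d$ lies in one of $O(\log n)$ dyadic ranges, each accounting for $O_L(1)$ cells.

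This bounds the number of tiles. It also shows that the lengths of the plain cells of all levels belong to a set $\Lambda$ of at most $n^2$ powers of $2$ that does not depend on $\theta$.

A cell contains at most one point of $Q_s$ and a ring contains none, which gives the bound on the mass. The plain cells near a plain cell $P$ lie within $O(R_P)$ of it and have length at least $R_P/(CL)$. Those near a ring lie at distance comparable to $r$ or to $r'$ from $c$, up to factors $CL^2$. A tile that is near a ring lies in its zone, so it is near at most one ring.

(2) Choose $\theta$ uniformly among the multiples of $2^{-\lceil2\log H\rceil}$ in an interval of length $\max\Lambda$. A given point is within $3L\ell/H$ of $\theta+\ell\Z$, for a given $\ell\in\Lambda$, with probability at most $7L/H$. Since $7L|Q_*||\Lambda|<H$, some $\theta$ avoids all these events for the points of $Q_*$. We find it by exhaustive search. Every cut $y$ is an end of a plain cell, of length at least $R_s(y)/(3L)$, so its window avoids $Q_*$. There are at most $n^3$ windows, each of mass at most $n^{-4}$.

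(3) For cells this follows from $R_{s+1}\le R_s$. For a ring of level $s+1$,
$$U(P)=\{LH_sa\le|z-c|\le\Delta/(LH_s)\}.$$
Suppose that its cluster contains at least two points of $Q_s$. They form a cluster of level $s$ with diameter at most $a$ and distance at least $\Delta$ to the rest, and the ring of that cluster contains $U(P)$. Otherwise $R_s(y)\ge\Delta/2$ for $|y-c|\le\Delta/(LH_s)$. Such a $y$ is not a cut of level $s$, since its window would contain $c\in Q_*$. So $U(P)$ lies in one arc of level $s$.

(4) For any ring, $R_s(z)\le|z-c|+a$ on the whole line. A step from $z$ of length at most $R_s(z)/2$ therefore changes $|z-c|+a$ by a factor at most $2$. If some ring is near $P$, or equal to it, this remark applied to that ring shows that its zone contains $\Omega(P)$, and we use (\ref{zones}). Otherwise $P$ is an interval contained in $\{|z-c|<r/L^2\}$ or in $\{|z-c|>L^2r'\}$. Every point of $\Omega(P)$ is joined to $P$ by three such steps, taken forwards or backwards, and the claim follows.
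\end{proof}

\begin{defn}
Let $y$ be an end of an arc of the tile $P$. Inside that arc we place a \emph{probe of $P$} at distance $g_y/3$ from $y$, and a \emph{port of $P$} at distance $2g_y/3$ from $y$. Each port has a \emph{parking point}.

For a plain cell both ends are called outer. The probes have $\rho:=2R_P$, and the parking points lie at distance $R_P/10$ from $P$, one on each side.

For a ring the outer probes have $\rho:=2r'$ and the inner ones $\rho:=3r$. The parking points of the outer ports are $c\pm Lr'$, and those of the inner ports are $c\pm r/L$. Each port uses the one on its own side of $c$.
\end{defn}

A probe $(\beta,\rho)$ and the port $p$ next to the same cut $y$ satisfy
\begin{equation}\label{radius}
R_s(\beta)\le\rho\le5\min\big(R_s(y),R_s(\beta),R_s(p)\big),\qquad g_y/3\ge\rho/(15H).
\end{equation}
The convex hull of a tile is no longer than the radius $\rho$ of its outer probes. By the Lipschitz property, every probe $(\beta,\rho)$ of level at most $s$ satisfies
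\begin{equation}\label{lip}
|\beta-z|+\rho\ge R_s(z)\qquad(z\in\R).
\end{equation}

\section{Locating an exponent}

Let $f$ be a $t$-nomial of degree at most $D$, and fix $\mu$ and its tilings. By a \emph{light exponent} we mean an exponent of $f$ that is light.

Let $T_1$ be the multiset with one node at each heavy integer and $2K_s$ nodes at each port of each level $s$. Since $n_sK_s=nB^2$, Proposition \ref{tiles}(1) gives
\begin{equation}\label{count}
m:=|T_1|+1=O(SnB^2\log n)=O(t\log^5t).
\end{equation}
We use $m$ positive evaluation points, so that $T_1$ is a configuration. The nodes at heavy integers are never moved, so only light exponents contribute to $f[u]$. A constant $\gamma$ will be fixed below.

\begin{alg}\label{search}
Put $A_0:=\R$. For $s=1,\dots,S$ do the following, with $K:=K_s$ and $k:=k_s$.
\begin{itemize}
\item Call a tile of level $s$ \emph{live} if it is contained in $A_{s-1}$.
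\item For a live tile $P$, let $\FF(P)$ be the set of configurations obtained from $T_s$ in two steps. The first is a \emph{boost} of $P$: move $K$ nodes from each outer port to its parking point and, if $P$ is a ring, a total of $K$ nodes from the inner ports to their parking points. The second moves at most $k$ further nodes from ports of $P$ to ends of arcs of live tiles near $P$.
\item Put $w_\pi(v):=\|v\|_\pi/\|T_s\|_\pi$. Let $N(v)=N_s(v)$ be the maximum of $w_\pi(v)$ over the probes of all tiles of level at most $s$. Let $N_P(v)$ be the maximum over the probes of the tiles of level $s$ that are not near $P$. Put
$$N_P^*(v):=N(v)+\gamma^KN_P(v).$$
\item Choose a live tile $P_s$ and $T_{s+1}\in\FF(P_s)$ that maximize the \emph{score} $|f[v]|/N_P^*(v)$ over all live $P$ and all $v\in\FF(P)$, up to a factor $2$.
\item Let $A_s$ be the union of the live tiles near $P_s$.
\end{itemize}
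\end{alg}

By Proposition \ref{tiles}(1), each $\FF(P)$ has $K^{O_L(1)}$ elements and $A_s$ has mass $O_L(1/n_s)$.

\begin{prop}\label{locate}
Suppose that there is a light exponent, that none lies in a window, and that for each $s\le S$ the set $A_{s-1}$ contains at most $k_s$ light exponents. Then $A_S$ contains a light exponent.
\end{prop}

We keep these hypotheses for the rest of the section, and fix a level $s$. The terms of a tile may cancel to high order, so we do not measure them separately. Instead, for a live tile $P$ we put
$$\sigma(P):=\max_v\,|f_P[v]|/N(v),$$
where $v$ runs over the configurations obtained from $T_s$ by moving some nodes, possibly none, from ports of $P$ to distinct light exponents in $P$. This quantity is used only in the analysis. The first lemma says that it bounds the influence of a tile when nodes are moved elsewhere.

\begin{lem}\label{upper}
Let $P$ and $P'$ be live tiles that are not near. Let $u$ be obtained from $T_s$ by a boost of $P$ and at most $9k$ further moves, each starting in the interior of a tile near $P$ and ending in $\Omega(P)$. Then
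$$|f_{P'}[u]|\le C^K\,\sigma(P')\,\max_\pi w_\pi(u),$$
where $\pi$ runs over the probes of $P'$.
\end{lem}

\begin{proof}
We undo the moves. A \emph{task} is a pair $(p,q)$, where initially $p$ is the end and $q$ the start of a move. To perform it, we choose a light exponent $\alpha\in P'$ that is not a node, and exchange $p$ against $q$ and $\alpha$. On the first branch the task is finished. On the second we say that the node \emph{lands} on $\alpha$, and the task becomes $(p^*,q)$, where $p^*$ is a port of $P'$ specified below.

We abandon a branch when all light exponents in $P'$ are nodes, since $f_{P'}$ then vanishes on it. So there are at most $k$ landings on a branch, and each remaining leaf $v$ is a configuration of the kind that defines $\sigma(P')$. Each branch will have at most $4K$ exchanges. Since $(CH)^{Ck}\le2^K$ by the choice of $B$, it is enough to prove for each remaining leaf that
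\begin{equation}\label{leaf}
|c_v|\,N(v)\le C^K(CH)^{Ck}\max_\pi w_\pi(u).
\end{equation}
By Proposition \ref{tiles}(4) there are two cases.

\smallskip
\emph{Case 1: $P'$ is plain, or a ring with $\Omega(P)\subset\{|z-c|\ge4r'\}$.}
Let $I$ be the convex hull of $P'$, and let $(\beta_-,\rho)$ and $(\beta_+,\rho)$ be its outer probes, with $\beta_-<\beta_+$. Thus $|I|\le\rho$. No move starts in the interior of $I$.

The moves of the boost are segments at distance at least $\rho/10$ from $I$. If $P'$ is a ring, this holds because the segments lie in $\Omega(P)$. If both tiles are plain, it follows from $\mathrm{dist}(P,P')>\max(R_P,R_{P'})/2$. If $P$ is a ring and $P'$ is plain, it follows from $P'\cap U(P)=\emptyset$ and the bound $R_s(z)\le|z-c|+a$ for the ring $P$.

First, exchange each moved node that lies inside $I$ against the two ends of $I$. By Lemma \ref{weights}(a) the weights at both outer probes are at most $2$. By (\ref{radius}), both points of each task are now at distance at least $\rho/(15H)$ from $[\beta_-,\beta_+]$. Say that a task \emph{crosses} if its points are on opposite sides of $I$. The tasks of the boost do not cross. By swapping the second entries of the other tasks, we may assume that all crossing tasks go in one direction, say from left to right.

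Second, perform the crossing tasks, taking for $p^*$ the right outer port. At the probe $(\beta_+,\rho)$ the weights are at most $CH$, by Lemma \ref{weights}(c) for the original tasks and by Lemma \ref{weights}(a) for the new ones.

The resulting configuration $u'$ differs from $T_s$ by moves that do not cross, and by at most $k$ leftward moves from the right outer port. For $\beta\in[\beta_-,\beta_+]$ we compare $(\beta,\rho)$ with $(\beta_+,\rho)$ by (\ref{move}). The quotient $e'_q/e_q$ is at most $4$. By Corollary \ref{chi}, the factor $\chi$ is at most $C$ for the moves of the boost, at most $CH$ for the other moves that do not cross, and at most $1$ for the moves from the port. Hence
$$w_{(\beta,\rho)}(u')\le C^K(CH)^{Ck}\,w_{(\beta_+,\rho)}(u')\qquad(\beta_-\le\beta\le\beta_+).$$

Third, perform the remaining tasks, taking for $p^*$ the outer port on the side of $q$. By Lemma \ref{weights}(b) and (a), at all these probes $(\beta,\rho)$ the weights are at most $C$ for the tasks of the boost and those starting at $p^*$, and at most $CH$ for the others.

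Finally, a leaf $v$ differs from $T_s$ by at most $k$ moves that start at an outer port $p$ and stay between the two outer ports. Let $(\beta',\rho')$ be any probe of level at most $s$, and let $\beta$ be the point of $[\beta_-,\beta_+]$ nearest to $\beta'$. For each of these moves, $e'_q\le1+\rho/R_s(p)\le C$ by (\ref{lip}) and (\ref{radius}), and $e_q\ge1/2$. If $\beta'=\beta$, then $\chi=1$. Otherwise the move is a segment of length at most $\rho$ at distance at least $\rho/(15H)$ from $[\beta,\beta']$. Since $\chi$ is symmetric in its two pairs of arguments, Corollary \ref{chi} gives $\chi\le CH$. Thus $N(v)\le(CH)^k\max_\beta w_{(\beta,\rho)}(v)$, and (\ref{leaf}) follows.

\smallskip
\emph{Case 2: $P'$ is a ring with $\Omega(P)\subset\{|z-c|\le r/4\}$.}
Let $(\beta_\pm,\rho)$ now be the inner probes, so that $\rho=3r$. After a landing, let $p^*$ be the inner port of the arc on which the node landed. All tasks then satisfy $|p-q|\le\rho$.

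As long as both arcs contain light exponents that are not nodes, choose $\alpha$ on the left arc if $q>p$ and on the right arc otherwise. Then $p$ lies between $\alpha$ and $q$, and the weights at both probes are at most $2$. If one arc is exhausted, say the left one, we use only the right arc and follow only the probe $(\beta_+,\rho)$. A task with $q<p$ is covered by Lemma \ref{weights}(a). A task with $q>p$ lies at distance at least $\rho/4$ to the left of $\beta_+$, and is covered by Lemma \ref{weights}(b). So for each leaf there is an inner probe $\pi=(\beta,\rho)$ with $|c_v|\,w_\pi(v)\le C^Kw_\pi(u)$.

The leaf differs from $T_s$ by at most $k$ moves $p\to q$, each from an inner port to a point of the same arc. In each of them $p$ lies between $\beta$ and $q$; say $\beta<p<q$. Also $p-\beta\ge\rho/(15H)$ and $p-\beta+\rho\le CR_s(p)$. Let $(\beta',\rho')$ be any probe of level at most $s$. If $\beta'\ge\beta$, then $\chi\le1$, and (\ref{lip}) gives
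$$e'_q\le1+(q-p)/R_s(p)\le Ce_q.$$
If $\beta'<\beta$, then $e'_q\le(q-\beta')/(p-\beta')$, and Corollary \ref{chi} gives
$$\chi\,e'_q\le\frac{q-\beta}{p-\beta}\le\Big(1+\frac{\rho}{p-\beta}\Big)e_q\le CHe_q.$$
By (\ref{move}), $N(v)\le(CH)^kw_\pi(v)$, and (\ref{leaf}) follows again.
\end{proof}

The second lemma says that a large value of $\sigma(P)$ can be seen within the family $\FF(P)$.

\begin{lem}\label{lower}
Suppose that $L/\gamma$ is larger than a suitable absolute constant. Let $P$ be live, and let $X$ be the union of the live tiles near $P$. Then some $v\in\FF(P)$ satisfies
$$\sigma(P)\le C^K\,|f_X[v]|/N_P^*(v).$$
\end{lem}

\begin{proof}
Start from a configuration $v_0$ at which $\sigma(P)$ is attained. We place one node on each light exponent in $X\setminus P$, and we carry out a boost of $P$, one node at a time.

To place a node, choose a light exponent $\alpha\in P$ that is not a node; if there is none, abandon the branch. When the node belongs to the inner part of the boost, its destination $q$ is the inner parking point on the side of $\alpha$. If $q$ is outside the convex hull of $P$, let $p$ be the outer port on the side of $q$. If $q$ is between the two arcs of a ring, let $p$ be the inner port on the side of $\alpha$. Exchange $p$ against $q$ and $\alpha$, and try again if the node lands on $\alpha$.

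On the remaining branches all light exponents in $X\setminus P$ are nodes, so $f_P$ and $f_X$ agree there. To finish, exchange each node that was moved onto an exponent, including those of $v_0$, against the two ends of its arc. There are at most $k$ such nodes. We obtain
$$f_P[v_0]=\sum_vc_v\,f_X[v],$$
where all leaves $v$ belong to $\FF(P)$ and each branch has at most $4K$ exchanges.

In every exchange, $p$ lies between the two destinations, and one of them is within $CR_s(p)$ of $p$. By Lemma \ref{weights}(a) and (\ref{lip}), all weights at all probes of level at most $s$ are at most $C$.

Now let $(\beta,\rho)$ be a probe of a tile of level $s$ not near $P$, so that $\beta\notin U(P)$. We claim that on each branch $K$ of the weights at this probe are at most $C/L$. Suppose first that $\beta$ lies to the right of $P$; the left side is symmetric. For the $K$ nodes that reach the right outer parking point we have $e_q\le2$ and $|p-\alpha|/|q-\alpha|\le C/L$, and (\ref{w1}) applies. Otherwise $P$ is a ring and $|\beta-c|<r/L^2$. Then $\rho\le5R_s(\beta)\le10r/L^2$. For the $K$ nodes that reach an inner parking point we have $e_q\le C/L$ and $|p-\alpha|\le|q-\alpha|$, and (\ref{w1}) applies again.

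Consequently $|c_v|N_P^*(v)\le C^K\big(1+(C\gamma/L)^K\big)N(v_0)\le2C^KN(v_0)$. The lemma follows by summing over the at most $2^{4K}$ leaves.
\end{proof}

Let $C_1\ge1$ be an absolute constant that is valid in both lemmas. We fix $\gamma:=8C_1^2$, and then $L$ and $b$.

\begin{proof}[Proof of Proposition \ref{locate}]
Call $T_s$ and all members of the families formed at levels $s,\dots,S$ the \emph{descendants} of $T_s$. We prove by induction that for $2\le s\le S+1$ we have $f[T_s]\ne0$ and
\begin{equation}\label{noise}
|f_{\R\setminus A_{s-1}}[u]|\le2^{-K_{s-1}}\,|f[T_s]|\,N_s(u)\quad\text{for all descendants $u$ of }T_s.
\end{equation}
Here $N_{S+1}(T_{S+1}):=1$. The case $s=S+1$ gives $f_{A_S}[T_{S+1}]\ne0$, which is the proposition.

Fix $s\le S$, and assume the assertion for $s$ if $s\ge2$. By Proposition \ref{tiles}(3), each light exponent in $A_{s-1}$ lies in a live tile. Let $\sigma$ be the largest $\sigma(P)$ over the live tiles. If $s=1$, then $\sigma>0$, as we see by moving nodes onto all light exponents of a tile but one. If $s\ge2$, then (\ref{noise}) for $u=T_s$ gives $0<|f[T_s]|\le2t\sigma$. In both cases
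\begin{equation}\label{old}
|f_{\R\setminus A_{s-1}}[u]|\le2t\,2^{-BK}\sigma N(u)\quad\text{for all descendants $u$ of }T_s.
\end{equation}
Since $K\ge B\ge b\log t$, we have
$$\eta:=t(C_1/\gamma)^K+2t\,2^{-BK}\le\tfrac14(2C_1)^{-K}.$$

Take $P$ with $\sigma(P)=\sigma$, and let $v$ and $X$ be as in Lemma \ref{lower}. We bound the live tiles not near $P$ by Lemma \ref{upper}; at most $t$ of them contain exponents. Together with (\ref{old}) this gives
$$|f[v]-f_X[v]|\le tC_1^K\sigma N_P(v)+2t\,2^{-BK}\sigma N(v)\le\eta\,\sigma N_P^*(v).$$
So the score of $v$ is at least $\sigma/(2C_1^K)$. The choice made by the algorithm therefore satisfies
\begin{equation}\label{winner}
|f[T_{s+1}]|\ge\frac{\sigma}{4C_1^K}\,N^*_{P_s}(T_{s+1})>0 .
\end{equation}

Let $u$ be a descendant of $T_{s+1}$. It arises from $T_s$ by a boost of $P_s$ and at most
$$k+\sum_{s'>s}(3K_{s'}+k_{s'})\le9k$$
further moves. These start at ports inside $A_s$. They end at points of $A_s$ or at parking points of later live tiles. Such a parking point is within $R_s(z)/10$ of a point $z\in A_s$ if the later tile is plain, and lies in $A_s$ if it is a ring, by Proposition \ref{tiles}(3). So Lemma \ref{upper} applies to $u$, with $P=P_s$. Also $w_\pi(u)\le w_\pi(T_{s+1})N_{s+1}(u)$ for each probe of level at most $s$. Using (\ref{old}) and then (\ref{winner}), we obtain
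$$|f_{\R\setminus A_s}[u]|\le\eta\,\sigma N^*_{P_s}(T_{s+1})\,N_{s+1}(u)\le2^{-K}|f[T_{s+1}]|\,N_{s+1}(u).$$
This is (\ref{noise}) for $s+1$.
\end{proof}

\section{Sparse interpolation}

At least half of the given points have the same sign. Replacing $f(x)$ by $f(-x)$ if necessary, we keep only those and assume that they are positive. We choose $c_0$ so that their number exceeds $n+t+2$ and the bound (\ref{count}).

\begin{alg}\label{main}
Given a degree bound $D\ge1$, let $\mu$ be uniform on $\{0,\dots,D\}$. Repeat the following $\lceil5t\ln(D+1)\rceil+1$ times.
\begin{itemize}
\item Decide by linear algebra whether a polynomial with only heavy exponents takes all the given values. If so, return it.
\item Compute the tilings of $\mu$ and run Algorithm \ref{search}.
\item Let $Y$ be the union of the windows. Put $h(j):=0$ for heavy $j$, and
$$h(j):=\mathbf 1_Y(j)+\sum_{s=1}^SB^{s-S}\,\mathbf 1_{A_s}(j)\quad\text{for light }j.$$
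Multiply each $\mu(j)$ by $1+h(j)$, and normalize.
\end{itemize}
\end{alg}

\begin{proof}[Proof of Theorem 1]
There are at most $n$ heavy integers. If Algorithm \ref{main} returns a polynomial, its difference with $f$ has at most $n+t$ terms and more than $n+t$ positive roots. By Descartes' rule it is zero. We run the algorithm for $D=1,2,4,\dots$ It remains to show that it returns when $D\ge\deg f$, and that it runs in time polynomial in $D$ and the input length.

\smallskip
\emph{Termination.} In a round that does not return, there is a light exponent. We claim that
\begin{equation}\label{gain}
\sum_{\alpha:\,a_\alpha\ne0}h(\alpha)\ge1 .
\end{equation}
This is clear if a light exponent lies in $Y$. It is also clear if some $A_{s-1}$ contains more than $k_s=B^{S+1-s}$ light exponents; note that then $s\ge2$, since $k_1\ge t$. Otherwise Proposition \ref{locate} gives a light exponent in $A_S$, and (\ref{gain}) holds again.

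On the other hand, by Proposition \ref{tiles} and the choice of $b$,
$$\sum_j\mu(j)h(j)\le\frac1n+\sum_sB^{s-S}\,O_L(1/n_s)=O_L(S/n)\le\frac1{10t}.$$
Since $0\le h\le3$, we have $\ln(1+h)\ge h/3$. So $\Phi:=\sum_{a_\alpha\ne0}\ln\mu(\alpha)$ grows by at least $1/3-1/10>1/5$ in each round that does not return. It starts at a value at least $-t\ln(D+1)$ and is never positive. Hence the algorithm returns within the prescribed number of rounds.

\smallskip
\emph{Running time.} Write $\mathrm{poly}$ for a polynomial in $D$ and the input length. The weights $\mu(j)$, the nodes and the probes are rational numbers of length $\mathrm{poly}$, and the nodes and probes are $O(D)$ in absolute value. There are $\mathrm{poly}$ rounds, each comparing $\mathrm{poly}$ scores. We must only check that $\mathrm{poly}$ bits of precision suffice for these comparisons.

Both $G(u,\beta)$ and $f[u]$ are determinants divided by products of differences of distinct nodes and probe positions. A point $\tau$ of multiplicity $e$ contributes the columns $(\lambda_i^lx_i^\tau/l!)_i$ for $0\le l<e$, and for $f[u]$ the last column is $(y_i)_i$. So both can be computed to within $2^{-\mathrm{poly}}$ in polynomial time.

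The domain in (\ref{GT}) has volume $\prod_{i<j}(\lambda_j-\lambda_i)/(j-i)$. It follows that every $\|u\|_\pi$ lies between $2^{-\mathrm{poly}}$ and $2^{\mathrm{poly}}$. Hence the scores can also be computed to within $2^{-\mathrm{poly}}$.

The choice up to a factor $2$ was used only under the hypotheses of Proposition \ref{locate}, and there the largest score is at least $\sigma/(2C_1^K)$. At level $1$ we have $\sigma\ge2^{-\mathrm{poly}}$. Indeed, the configuration used to prove $\sigma>0$ leaves a single term $a_\alpha v(\alpha)$, and $|a_\alpha|\ge2^{-\mathrm{poly}}$ by Cramer's rule. By (\ref{winner}) and the inequality $|f[T_s]|\le2t\sigma$, each of the $S$ levels loses at most a factor $2^{\mathrm{poly}}$. So a precision fixed in advance, of $\mathrm{poly}$ bits, is enough.
\end{proof}

For the corollary we need a degree bound of the kind proved by Borodin and Tiwari \cite{BoTi}. We include a short proof.

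\begin{lem}\label{degree}
Let $f\in\Z[x]$ have exactly $\ell\ge1$ terms, and let $x_1,\dots,x_\ell\ge2$ be distinct integers. Then $\deg f\le\ell-1+\log\big(\ell\max_i|f(x_i)|\big)$.
\end{lem}

\begin{proof}
The determinant of the linear system for the coefficients is, up to sign, $V(x)s_\kappa(x)$. Here $V$ is the Vandermonde product and $s_\kappa$ is the Schur polynomial of a partition with largest part $\kappa_1=\deg f-\ell+1$. Let $\kappa'$ be $\kappa$ without this part, and let $x^{(i)}$ be $x$ without $x_i$. By Cramer's rule the leading coefficient of $f$ is
$$\sum_i\pm f(x_i)\,\frac{V(x^{(i)})\,s_{\kappa'}(x^{(i)})}{V(x)\,s_\kappa(x)} .$$
The branching rule \cite[I.5]{Mac} gives $s_\kappa(x)\ge x_i^{\kappa_1}s_{\kappa'}(x^{(i)})$, and $|V(x)|\ge|V(x^{(i)})|$. Since the leading coefficient is a non-zero integer, $1\le\ell\,2^{-\kappa_1}\max_i|f(x_i)|$.
\end{proof}

\begin{proof}[Proof of Corollary 2]
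After the change of sign above, at least $t$ of the points are at least $2$. Lemma \ref{degree} gives a degree bound $D$ that is polynomial in the input length. Run Algorithm \ref{main} with this $D$; its running time is polynomial whether or not an interpolant exists. Then check whether it returned an integer $t$-nomial that takes all $M$ values.
\end{proof}

\bigskip
\noindent{\bf Final comment:} We have not reached the $2t$ points of the original question, and we do not know whether $O(t)$ arbitrary points suffice. The logarithmic factors come from the number of levels, the tilings, the reweighting and the losses in Lemma \ref{upper}. The exponent of the running time depends on $L$ and is very large, so the algorithm is not a practical one. It shows that being unable to choose the evaluation points costs at most a polylogarithmic factor in their number.

\end{document}
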